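\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assum}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Linear time-varying criteria for uniform observability\\ of nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The state of a nonlinear system is often estimated by lifting the model to a linear time-varying system and running a Kalman--Bucy filter. Exact finite lifts are rare, and a lift can be unobservable when the original system is observable. This paper gives a finite lifting that preserves observability along bounded trajectories of any system that is smooth in the state and measurable in time. The output equation is multiplied by every function of a dictionary before it is projected. Global uniform observability and exponential detectability of the nonlinear system are then equivalent to a bound, independent of the dictionary, on one block of the associated Riccati solution. The same Riccati equation yields a globally exponentially convergent observer, with any rate below the detectability rate. Its gain does not depend on the estimate, and it needs neither optimization nor inversion of a change of coordinates. The second result concerns affine dynamics with polynomial outputs. An exact monomial lift of some degree determines the state if and only if the system is uniformly observable over the complex numbers, and an explicit degree suffices. An application gives the exact observability condition for a nonlinear range model with measurable input.

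\medskip
\noindent\emph{Keywords:} Uniform observability; Linear time-varying systems; Nonlinear observers; Kalman--Bucy filter; Koopman lifting
\end{abstract}

\section{Introduction}

A successful route to global observers is to add states until the model becomes linear time-varying (LTV), and then to apply the filter of \citet{KB61}. Convergence follows once the lifted system is uniformly observable (UO). Range- and direction-aided localization are standard examples \citep{HS17,TBD21}. \citet{Berkane26} obtains necessary and sufficient UO tests for two classes of LTV systems and applies them to such a lift. He points out that his range criterion concerns the lifted system and does not assert necessity for the nonlinear model. Two questions therefore precede any LTV test. Which nonlinear systems have a usable finite lift, and when does the lift retain their observability?

Exact immersion into a state-affine system requires a finite-dimensional observation space \citep{FK83}. Output injection widens the class. Explicit lifts are available for linear dynamics with quadratic outputs \citep{TBD21,BTHD23} and with polynomial outputs \citep{Yi26}. In these results, observability of the lift is an additional hypothesis or is checked for a particular model.

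Koopman methods lift a general system to a space of functions. \citet{SB16} assume that finitely many eigenfunctions span the state and the output. \citet{MMW25} design an infinite-dimensional observer, whose exponential convergence is proved under stability and nonresonance conditions at an equilibrium. For autonomous systems, \citet{Tang26} gives operator conditions in a Sobolev-type space and observes that his lifted observability notion is stronger than distinguishability of states. \citet{Deutscher26} likewise notes that a finite lift of a locally observable system may be unobservable.

Other general designs have different limitations; see \citet{BAA22}. The standard guarantees for the extended Kalman filter are local. High-gain observers need a normal form. Kazantzis--Kravaris/Luenberger observers need the solution of a partial differential equation and its inverse \citep{AP06,BA19}. Moving-horizon estimation works under exponential detectability, but solves a generally nonconvex problem online \citep{SM23b}.

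This paper shows that, for bounded trajectories of smooth systems, the passage to a finite LTV system can always be made without loss. The first contribution is an exact linear criterion for global nonlinear observability (Theorem~\ref{thm:test}). We multiply the output equation by all functions of a dictionary, project, and form one Riccati equation. The nonlinear system is UO if and only if, for every forgetting factor, the block of the Riccati solution that corresponds to the original state is bounded independently of the dictionary. The same test identifies the exponential detectability rate. One sufficiently accurate dictionary certifies the property.

The second contribution is the corresponding observer (Theorem~\ref{thm:observer}). It is the Kalman--Bucy filter of the lift, with the truncation remainders evaluated at the estimate. It converges exponentially from every initial condition, with no truncation bias, under the detectability condition that robust exponential estimation requires in any case. Inputs and outputs need only be measurable in time.

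The third contribution determines when a purely linear lift suffices (Theorem~\ref{thm:exact}). For affine dynamics with polynomial outputs, this happens exactly when the actual trajectory is uniformly distinguishable from all \emph{complex} solutions.

Section~\ref{sec:prelim} defines the observability notions. Section~\ref{sec:lift} constructs the lift, states the test and the observer, and relates them to earlier methods. Section~\ref{sec:exact} treats exact lifts, and Section~\ref{sec:range} returns to the range model. The appendices contain the longer proofs.

\medskip
\noindent\textbf{Notation.}
Vectors carry the Euclidean or Hermitian norm and matrices the induced norm. For $M\succ0$, we put $\|v\|_M^2=v^\top Mv$. Vertical stacking is written $\col$, and $\otimes$ is the Kronecker product. The letter $\sigma$ denotes a multi-index. The operators $D$, $\nabla$ and $\partial^\sigma$ act on the state variable. The norm $\|\cdot\|_{C^k}$ is the supremum of the derivatives of orders $0,\ldots,k$. Differential equations in time hold almost everywhere for absolutely continuous solutions. The letter $c$ denotes positive constants that may change from line to line.

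\section{Uniform observability along a trajectory}\label{sec:prelim}

Consider the system
\begin{equation}\label{eq:sys}
 \dot x=f(t,x),\qquad y=h(t,x),\qquad x\in\R^n,\quad y\in\R^m,
\end{equation}
where known inputs are part of the time dependence. Let $x_*$ be the actual trajectory and $y$ its output, and put $g(t,x):=h(t,x)-y(t)$. The functions $f(t,\cdot)$ and $g(t,\cdot)$ are known at time $t$. We use only that $g$ vanishes along $x_*$, so $g$ may also contain implicit measurements and known constraints.

\begin{assum}\label{ass}
The functions $f$ and $g$ are measurable in $t$ and smooth in $x$. They and each of their $x$-derivatives are bounded on $[0,\infty)\times\mathcal K$ for every compact set $\mathcal K$. The solution $x_*$ is bounded, and $g(t,x_*(t))=0$ for almost every $t\geq0$.
\end{assum}

This assumption holds throughout. A closed ball $B$ of positive radius centered at the origin is \emph{admissible} if it contains $x_*(t)$ for all $t\geq 0$. We write $\ell_B$ for the supremum of $\|Df\|$ on $[0,\infty)\times B$.

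\begin{defn}[Uniform observability]\label{def:uo}
The system is \emph{UO on $B$} if there are $\delta,\mu>0$ such that, for all $t\geq0$, every solution $x:[t,t+\delta]\to B$ satisfies
\[
 \frac1\delta\int_t^{t+\delta}\|g(\tau,x(\tau))\|^2d\tau\geq\mu\|x(t)-x_*(t)\|^2.
\]
It is \emph{UO} if it is UO on every admissible ball.
\end{defn}

For a linear system this is the usual lower bound on the observability Gramian. For a nonlinear system it is a global condition, since $x(t)$ need not be close to $x_*(t)$. It does not require instantaneous observability or observability for every input.

\begin{defn}[Exponential detectability]\label{def:det}
Let $\alpha>0$. The system is \emph{$\alpha$-detectable on $B$} if there is $\kappa>0$ such that, for all $t\geq t_0\geq0$, every solution $x:[t_0,t]\to B$ satisfies
\begin{equation}\label{eq:det}
 \|x(t)-x_*(t)\|^2\leq\kappa e^{-\alpha(t-t_0)}\|x(t_0)-x_*(t_0)\|^2
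 +\kappa\int_{t_0}^te^{-\alpha(t-\tau)}\|g(\tau,x(\tau))\|^2d\tau.
\end{equation}
The \emph{detectability rate} $\alpha_*\in[0,\infty]$ is the supremum of the $\alpha$ for which this holds on every admissible ball, and is zero if there is none.
\end{defn}

\begin{rem}[Necessity for estimation]\label{rem:nec}
Inequality~\eqref{eq:det} is a form of incremental output-to-state stability, whose necessity for robust estimation is known \citep{SW97,SM23a}. Suppose that some estimator, which may be started at any $t_0$, has squared error bounded by the right side of~\eqref{eq:det}, with its initial error and the measurement noise in place of $x(t_0)-x_*(t_0)$ and $g$. Started at $x_*(t_0)$ and fed with $y$, it returns $x_*$. The same data are the output of any other solution $x$ corrupted by the noise $-g(\tau,x(\tau))$. Hence~\eqref{eq:det} holds.
\end{rem}

\begin{lem}\label{lem:uo}
If the system is UO on $B$, it is $\alpha$-detectable on $B$ for every $\alpha>0$. If it is $\alpha$-detectable on $B$ for one $\alpha>2\ell_B$, it is UO on $B$. In particular, it is UO if and only if $\alpha_*=\infty$.
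\end{lem}
\begin{proof}
Over a time $\delta$, the distance between two solutions in $B$ changes by a factor between $e^{-\ell_B\delta}$ and $e^{\ell_B\delta}$. Under UO, apply Definition~\ref{def:uo} on $[t-\delta,t]$ when $t-t_0\geq\delta$, and use the growth bound alone otherwise. This gives~\eqref{eq:det} with $\kappa=e^{(2\ell_B+\alpha)\delta}\max\{1,1/(\mu\delta)\}$. Conversely, \eqref{eq:det} implies
\[
 \bigl(e^{-2\ell_B\delta}-\kappa e^{-\alpha\delta}\bigr)\|x(t)-x_*(t)\|^2\leq\kappa\int_t^{t+\delta}\|g(\tau,x(\tau))\|^2d\tau,
\]
and the coefficient on the left is positive for large $\delta$.
\end{proof}

\section{Finite lifts of smooth systems}\label{sec:lift}

\subsection{The lifted pair}

Fix an admissible ball $B$ and put $s:=\lfloor n/2\rfloor+2$, so that the Sobolev space $H^s(B)$ embeds in $C^1(B)$. For $k\geq s$, equip $H^k(B)$ with the inner product
\[
 \langle\varphi,\chi\rangle_{H^k}:=\varphi(0)\chi(0)+\frac1{\operatorname{vol}B}\sum_{1\leq|\sigma|\leq k}\int_B\partial^\sigma\varphi\,\partial^\sigma\chi\,dx.
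\]
By the Sobolev and Poincar\'e inequalities, its norm is equivalent to the usual one. The functions $1,x_1,\ldots,x_n$ are orthonormal for every $k$.

\begin{defn}[Dictionary]
A \emph{dictionary} is a finite-dimensional subspace $\mathcal V\subset C^\infty(B)$ containing the affine functions. For $\eps\in(0,1]$, it is \emph{$\eps$-accurate} if
\begin{equation}\label{eq:acc}
 \min_{\chi\in\mathcal V}\|\varphi-\chi\|_{H^k}\leq\eps\|\varphi\|_{H^{k+1}},\qquad \varphi\in H^{k+1}(B),\quad k\in\{s,s+2\}.
\end{equation}
\end{defn}

The embedding $H^{k+1}(B)\subset H^k(B)$ is compact. Hence, for any $\eps$, the polynomials of sufficiently high degree form an $\eps$-accurate dictionary. The same holds for any increasing sequence of dictionaries whose union is dense in $H^{s+2}(B)$. Accuracy does not depend on $f$ or $g$.

Choose an $H^s$-orthonormal basis $1,\psi_1,\ldots,\psi_N$ of $\mathcal V$ with $\psi_i=x_i$ for $i\leq n$. Then $\psi:=\col(\psi_1,\ldots,\psi_N)$ satisfies $\psi(0)=0$ and $E\psi(x)=x$, where $E:=[I_n\ \ 0]$. Define
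\[
 F(t,x):=D\psi(x)f(t,x),\qquad G(t,x):=g(t,x)\otimes\col(1,\psi(x)).
\]
The vector $G$ lists the products of the output residuals with the basis functions. All of them vanish along $x_*$. The \emph{lifted pair} $(A,C)$ and the remainders $a,b$ are
\begin{equation}\label{eq:pair}
 \begin{aligned}
 A_{ij}(t)&:=\langle F_i(t,\cdot),\psi_j\rangle_{H^s},&\qquad a(t,x)&:=F(t,x)-A(t)\psi(x),\\
 C_{ij}(t)&:=\langle G_i(t,\cdot),\psi_j\rangle_{H^s},& b(t,x)&:=G(t,x)-C(t)\psi(x).
 \end{aligned}
\end{equation}
The matrices $A(t)$ and $C(t)$ are measurable, bounded and known at time $t$. The lifted trajectory $z_*:=\psi(x_*)$ satisfies
\[
 \dot z_*=A(t)z_*+a(t,x_*),\qquad 0=C(t)z_*+b(t,x_*).
\]
As weights we take the Gram matrices in the stronger norm:
\[
 Q_{ij}:=\langle\psi_i,\psi_j\rangle_{H^{s+2}},\qquad R:=I_m\otimes\operatorname{diag}(1,Q).
\]
Note that $Q\succeq I_N$. In these weights the remainders have a small Lipschitz constant.

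\begin{lem}[Small remainders]\label{lem:rem}
There is a constant $L$, depending only on $n$, $m$, $B$ and bounds for the $C^{s+1}(B)$ norms of $f(t,\cdot)$ and $g(t,\cdot)$, such that for every $\eps$-accurate dictionary, all $t\geq0$ and all $x,x'\in B$,
\begin{equation}\label{eq:rem}
 \|a(t,x)-a(t,x')\|_{Q^{-1}}^2+\|b(t,x)-b(t,x')\|_{R^{-1}}^2+\eps^2\|\psi(x)-\psi(x')\|^2\leq L\eps^2\|x-x'\|^2.
\end{equation}
\end{lem}
\begin{proof}
Every $\chi\in H^s(B)$ is Lipschitz with constant $c\|\chi\|_{H^s}$. Let $\Pi$ be the $H^s$-orthogonal projection onto $\mathcal V$. For $v\in\R^N$, the function $\varphi=v^\top\psi$ has norms $\|\varphi\|_{H^s}=\|v\|$ and $\|\varphi\|_{H^{s+2}}=\|v\|_Q$. The first identity gives $\|\psi(x)-\psi(x')\|\leq c\|x-x'\|$.

Up to a constant, $v^\top a(t,\cdot)$ equals $(I-\Pi)(f^\top\nabla\varphi)$. By~\eqref{eq:acc}, its Lipschitz constant is at most $c\eps\|f^\top\nabla\varphi\|_{H^{s+1}}\leq c\eps\|v\|_Q$. The supremum over $\|v\|_Q=1$ bounds the first term of~\eqref{eq:rem}.

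Similarly, a vector $w\in\R^{m(N+1)}$ lists the coefficients of some $q\in\mathcal V^m$, with $w^\top G=q^\top g$ and $\|q\|_{H^{s+2}}=\|w\|_R$. Up to a constant, $w^\top b(t,\cdot)$ equals $(I-\Pi)(q^\top g)$, and the same argument applies.
\end{proof}

\subsection{A Riccati test}

For a forgetting factor $\lambda>0$, consider
\begin{equation}\label{eq:ric}
 \dot P=\lambda P+AP+PA^\top+Q-P\bigl(C^\top R^{-1}C+\eps^2I_N\bigr)P,\qquad P(0)=Q.
\end{equation}
Because of the term $\eps^2I_N$, both $P$ and $P^{-1}$ are bounded on $[0,\infty)$ for each fixed dictionary, whether or not the system is observable (Appendix~\ref{app:test}). What matters is the behavior as $\eps\to0$ of the block that corresponds to the original state. Put
\begin{equation}\label{eq:beta}
 \beta:=\sup_{t\geq0}\|EP(t)E^\top\|,\qquad \gamma:=\lambda-2L\eps^2\beta.
\end{equation}

\begin{thm}[Riccati characterization]\label{thm:test}
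Let $B$ be admissible and let $\lambda>0$.
\begin{enumerate}
\item[(a)] Suppose that the system is $\alpha$-detectable, for some $\alpha>\lambda$, on an admissible ball $B'$ of larger radius than $B$. Then there is $\bar\beta$ such that $\beta\leq\bar\beta$ for every $\eps\in(0,1]$ and every $\eps$-accurate dictionary on $B$.
\item[(b)] If $\gamma>0$ for one $\eps$ and one $\eps$-accurate dictionary, the system is $\gamma$-detectable on $B$. If $\gamma>2\ell_B$, it is UO on $B$.
\end{enumerate}
Consequently, the uniform bound in (a) holds on every admissible ball when $\lambda<\alpha_*$, and fails on some admissible ball when $\lambda>\alpha_*$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] the nonlinear system is UO;
\item[(ii)] for every admissible ball and every $\lambda>0$, the number $\beta$ is bounded uniformly over $\eps$ and the $\eps$-accurate dictionaries;
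\item[(iii)] for every admissible ball $B$, some $\lambda$, $\eps$ and $\eps$-accurate dictionary give $\gamma>2\ell_B$.
\end{enumerate}
\end{thm}

Appendix~\ref{app:test} contains the proof. By Kalman's duality, $\beta$ is bounded by the cost of a control problem for the adjoint of the lift. Before truncation, that adjoint is a transport equation. Multiplying the outputs by the dictionary allows its control to be an arbitrary function of the state. The main step is to show that nonlinear detectability makes this equation stabilizable.

\begin{lem}[Stabilization of the transport equation]\label{lem:transport}
Assume the hypothesis of Theorem~\ref{thm:test}(a), and let $k\geq1$. There is $K_0$ with the following property. For every $t\geq0$ and every unit vector $\xi\in\R^n$, there are functions $\varphi:[0,t]\times B\to\R$ and $q:[0,t]\times B\to\R^m$, smooth in $x$, such that
\begin{equation}\label{eq:transport}
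 \partial_\tau\varphi+f^\top\nabla\varphi=q^\top g,\qquad\varphi(t,x)=\xi^\top(x-x_*(t)),
\end{equation}
and
\begin{equation}\label{eq:cost}
 e^{\lambda t}\|\varphi(0,\cdot)\|_{C^k}^2+\int_0^te^{\lambda(t-\tau)}\bigl(\|\varphi(\tau,\cdot)\|_{C^k}^2+\|q(\tau,\cdot)\|_{C^k}^2\bigr)d\tau\leq K_0.
\end{equation}
\end{lem}

This lemma is proved in Appendix~\ref{app:transport}. The functions $\varphi$ and $q$ depend on the unknown trajectory, but they serve only to bound $P$. The constants $K_0$ and $\bar\beta$ depend only on the dimensions, on $B,B',\alpha,\kappa,\lambda$ (and $k$, for $K_0$), and on bounds for finitely many derivatives of $f$ and $g$ near $B'$. They are thus common to all inputs and trajectories that share these data.

\subsection{A global observer}

Let $\pi_B$ be the Euclidean projection onto $B$. The observer is
\begin{equation}\label{eq:obs}
 \begin{aligned}
 \dot z&=Az+a(t,\hat x)-PC^\top R^{-1}\bigl(Cz+b(t,\hat x)\bigr)-\eps^2P\bigl(z-\psi(\hat x)\bigr),\\
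 \hat x&=\pi_B(Ez).
 \end{aligned}
\end{equation}
It is a Kalman--Bucy filter with two measurements: the multiplied output equation, and a weak fictitious measurement $z=\psi(\hat x)$. The gain $P$ is generated by~\eqref{eq:ric} and does not involve $z$.

To describe noise and model error, suppose that~\eqref{eq:pair}, \eqref{eq:ric} and~\eqref{eq:obs} are computed from functions $\tilde f,\tilde g$ that have the regularity of Assumption~\ref{ass}. Put
\[
 \nu:=\sup_{t\geq0}\bigl(\|\tilde f(t,\cdot)-f(t,\cdot)\|_{C^{s+1}(B)}+\|\tilde g(t,\cdot)-g(t,\cdot)\|_{C^{s+1}(B)}\bigr).
\]
For additive output noise, $\nu$ is its amplitude.

\begin{thm}[Global exponential convergence]\label{thm:observer}
Let $B$ be admissible.
\begin{enumerate}
\item[(a)] Suppose that the data are exact and $\gamma>0$. For every $z(0)\in\R^N$, the difference $z-\psi(x_*)$ tends to zero exponentially, and
\[
 \|\hat x(t)-x_*(t)\|^2\leq\beta e^{-\gamma t}\|z(0)-\psi(x_*(0))\|_{Q^{-1}}^2,\qquad t\geq0.
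\]
\item[(b)] Let $0<\gamma_0<\lambda<\alpha_*$. There are $\eps_0,K>0$ such that every $\eps\leq\eps_0$ and every $\eps$-accurate dictionary give $\gamma\geq\gamma_0$. With perturbed data satisfying $\nu\leq\eps$, every solution of the observer obeys
\[
 \|\hat x(t)-x_*(t)\|^2\leq Ke^{-\gamma_0t}\|z(0)-\psi(x_*(0))\|_{Q^{-1}}^2+K\nu^2,\qquad t\geq0.
\]
\end{enumerate}
In particular, for a UO system the observer can be given any prescribed exponential rate.
\end{thm}

Appendix~\ref{app:observer} contains the proof. When $\nu>\eps$, the error is trivially at most $(\operatorname{diam}B)\nu/\eps$, so a linear noise bound holds at every noise level. By Remark~\ref{rem:nec}, if any estimator of the kind described there has rate $\alpha$ on bounded sets, then~\eqref{eq:obs} converges at every smaller rate.

\begin{rem}[An online certificate]
With exact data, the proof shows that $V:=\|z-\psi(x_*)\|_{P^{-1}}^2$ satisfies
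\[
 \dot V\leq-\bigl(\lambda-L\eps^2\|EP(t)E^\top\|\bigr)V,\qquad\|\hat x-x_*\|^2\leq\|EP(t)E^\top\|\,V,
\]
without any observability hypothesis. The coefficients are known at time $t$, and $V(0)$ can be bounded over $x_*(0)\in B$. The filter therefore supplies a guaranteed global error bound while it runs.
\end{rem}

\begin{rem}[Cost of the construction]
The design needs a ball that contains the trajectory. The dimension $N$ grows rapidly with $n$ and with $1/\eps$. We make no claim that the resulting observer is economical for large systems.
\end{rem}

\subsection{Relation to earlier methods}

The usual Koopman lift retains only the outputs $y=h(t,x)$, that is, the rows of $G$ that correspond to the multiplier $1$. Enlarging the dictionary cannot compensate for the missing rows.

\begin{exmp}[Why the outputs are multiplied]\label{ex:cubic}
Let $\dot x=0$ and $y=x+x^3$. Then
\begin{equation}\label{eq:cubic}
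 g(x)=(x-x_*)(x^2+xx_*+x_*^2+1),
\end{equation}
and the second factor is at least one on $\R$. The system is UO. For any dictionary containing $x+x^3$, the usual lift has $A=0$ and a single output row, which is not proportional to $E$. Its Gramian thus annihilates a vector $e$ with $Ee\neq0$, so this lift does not determine $x$. Theorems~\ref{thm:test} and~\ref{thm:observer} nevertheless apply.
\end{exmp}

Several ingredients have precedents. Multiplying constraints by monomials underlies moment relaxations \citep{Lasserre01}, and is used for filtering, together with semidefinite programming, by \citet{Teng24}. Evaluating a Lipschitz term at the estimate goes back to \citet{Thau73}. Galerkin errors are treated as model uncertainty by \citet{Zhuk15}, and Sobolev spaces are used for Koopman observers by \citet{Tang26}. A duality between nonlinear observability and the control of a backward equation is developed for stochastic filters by \citet{KM24}. The new point here is the converse theorem. Detectability alone gives a Riccati bound that is uniform in the truncation, so the small-gain condition $\gamma>0$ can always be met.

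\section{Exact lifts for polynomial outputs}\label{sec:exact}

Suppose now that $f(t,x)=A_0(t)x+f_0(t)$, and that each $g_l(t,\cdot)$ is a polynomial of degree at most $d\geq1$. The flow $\Phi(\tau,t,x)$ is affine in $x$ and extends to $x\in\C^n$.

For an integer $D\geq d$, let $\psi^D$ list the monomials of degrees $1,\ldots,D$, starting with $x_1,\ldots,x_n$. Along solutions, $\frac{d}{dt}\psi^D$ equals $A_D(t)\psi^D$ plus a known vector. The products $x^\sigma g_l(t,x)$ with $|\sigma|\leq D-d$ equal $C_D(t)\psi^D$ plus a known vector. This lift has no remainder. With $\Phi_D$ the transition matrix of $A_D$, its Gramian is
\[
 W^D_\delta(t):=\frac1\delta\int_t^{t+\delta}\Phi_D(\tau,t)^\top C_D(\tau)^\top C_D(\tau)\Phi_D(\tau,t)\,d\tau.
\]
Only the first $n$ lifted coordinates are of interest, so the relevant bound is $W^D_\delta(t)\succeq\mu E^\top E$. It is implied by UO of $(A_D,C_D)$. It ensures that linear least squares on one window returns $x_*(t)$ exactly.

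\begin{thm}[Exact lifts and complex observability]\label{thm:exact}
For affine dynamics with polynomial outputs, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $D\geq d$ and $\delta,\mu>0$ such that $W^D_\delta(t)\succeq\mu E^\top E$ for all $t\geq0$.
\item[(ii)] There are $\delta,\mu'>0$ and an integer $k\geq0$ such that
\begin{equation}\label{eq:complex}
 \frac1\delta\int_t^{t+\delta}\|g(\tau,\Phi(\tau,t,x))\|^2d\tau\geq\mu'\frac{\|x-x_*(t)\|^2}{(1+\|x\|^2)^k},\qquad t\geq0,\quad x\in\C^n.
\end{equation}
\end{enumerate}
If (ii) holds, then (i) holds with the same $\delta$ and with $D=(4n+1)d+(2n+1)k$.
\end{thm}

Appendix~\ref{app:exact} contains the proof. It uses Skoda's division theorem, as \citet{Brownawell87} did for the Nullstellensatz, to obtain bounds that are uniform in time. The role of complex points recalls the distinction between observability and algebraic observability of polynomial systems \citep{Sontag79}.

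\begin{exmp}[A real system with no exact lift]
In Example~\ref{ex:cubic}, the second factor of~\eqref{eq:cubic} has nonreal roots. Condition~\eqref{eq:complex} fails, so no monomial lift of any degree satisfies (i), although the system is UO. The nonlinear terms in~\eqref{eq:obs} therefore do more than correct a truncation. They supply the information that the state is a real point of $B$, which the linear equations do not contain.
\end{exmp}

\section{Case study: the nonlinear range model}\label{sec:range}

Consider an integrator chain with ranges to fixed anchors $p_1,\ldots,p_m$:
\begin{equation}\label{eq:range}
 p^{(r)}=u(t),\qquad y_i=\tfrac12\|p-p_i\|^2,\qquad x=\col(p,\dot p,\ldots,p^{(r-1)}).
\end{equation}
Let $H$ have the rows $(p_i-p_1)^\top$, $i\geq2$. Suppose that $u$ has bounded continuous derivatives of orders $0,\ldots,r-1$, the last being uniformly continuous. \citet{Berkane26} then proves that a particular lift of~\eqref{eq:range} is UO if and only if $u^{(r-1)}$ is persistently exciting on $\ker H$. We determine the condition for the nonlinear model itself. Write
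\[
 \mathcal S_{t,\delta}(w):=\min_{\theta\in\R}\frac1\delta\int_t^{t+\delta}|w^\top p_*(\tau)-\theta|^2d\tau
\]
for the variance of the actual position in the direction $w$.

\begin{prop}[Range measurements]\label{prop:range}
Let $u$ be measurable and bounded, and let $x_*$ be bounded. System~\eqref{eq:range} is UO if and only if there are $\delta_0,\mu_0>0$ such that
\begin{equation}\label{eq:var}
 \mathcal S_{t,\delta_0}(w)\geq\mu_0\|w\|^2,\qquad t\geq0,\quad w\in\ker H.
\end{equation}
If $u$ has the additional regularity above, \eqref{eq:var} is equivalent to persistent excitation of $u^{(r-1)}$ on $\ker H$.
\end{prop}
\begin{proof}
For another solution, $\Delta:=p-p_*$ is a polynomial in time of degree less than $r$. The residuals are $g_i=\Delta^\top(p_*-p_i)+\frac12\|\Delta\|^2$, and the differences $g_1-g_i$ are the entries of $H\Delta$.

\emph{Sufficiency.} The seminorms $\mathcal S_{t,\delta_0}^{1/2}$ are uniformly bounded. Splitting $w$ along $\ker H$ and its orthogonal complement, we obtain from~\eqref{eq:var} that $\|Hw\|^2+\mathcal S_{t,\delta_0}(w)\geq c\|w\|^2$ for all $w$.

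Let $x$ stay in $B$ on $[t,t+\delta]$, where $\delta\geq\max\{1,\delta_0\}$. Let $w=\Delta(\tau_0)$ be a value of largest norm on this window. Equivalence of norms on polynomials and scaling give $\|\Delta^{(j)}\|\leq c\delta^{-j}\|w\|$ on the window. In particular, $\|x(t)-x_*(t)\|\leq c\|w\|$. On a subwindow of length $\delta_0$ containing $\tau_0$, replacing $\Delta$ by $w$ changes $g$ by at most $c\|w\|\delta_0/\delta$. The root mean square of $g$ on that subwindow is therefore at least $(c'-c\delta_0/\delta)\|w\|$, with $c,c'>0$ independent of $\delta$. A large $\delta$ gives UO on $B$.

\emph{Necessity.} If~\eqref{eq:var} fails, then for all $\delta>0$ and $\eta\in(0,1]$ there are $t$ and a unit vector $w\in\ker H$ with $\mathcal S_{t,\delta}(w)<\eta$. Let $\theta$ be the mean of $w^\top(p_*-p_1)$ on that window. Take the constant $\Delta=\rho w$, where $\rho=-2\theta$ if $\theta\neq0$ and $\rho=\sqrt\eta$ otherwise. Each $g_i$ equals $\rho(w^\top(p_*-p_1)+\rho/2)$ and has mean square at most $2\eta\rho^2$, whereas $\|x-x_*\|=|\rho|>0$. All these solutions lie in one admissible ball, on which UO fails.

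\emph{Comparison.} Under the additional regularity, the functions $w^\top p_*(t+\cdot)$, with $t\geq0$ and unit $w\in\ker H$, are relatively compact for locally uniform convergence on $[0,\infty)$ of the derivatives of orders $0,\ldots,2r-1$. Condition~\eqref{eq:var} fails exactly when their closure contains a constant. Persistent excitation of $u^{(r-1)}=p_*^{(2r-1)}$ fails exactly when the closure contains a polynomial of degree at most $2r-2$. All elements of the closure are bounded, and a bounded polynomial is constant.
\end{proof}

For bounded trajectories, Berkane's condition is thus also necessary for UO of the nonlinear model. Under~\eqref{eq:var}, Theorem~\ref{thm:observer} gives a global observer of any prescribed rate, even when the input is only measurable.

\section{Conclusion}

Along bounded trajectories of smooth systems, global nonlinear uniform observability and exponential detectability are characterized by the Riccati equations of finite LTV lifts. The output equation must be multiplied by the dictionary for this equivalence to hold. The same equations provide a Kalman--Bucy observer that converges globally and without truncation bias, at any rate below the detectability rate.

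For affine dynamics with polynomial outputs, the nonlinear correction can be dispensed with in favor of an exact linear lift precisely when the trajectory is uniformly observable among complex solutions.

The size of the dictionary remains the main practical question. It would be useful to know for which navigation models symmetry or sparsity allows a small one.

\appendix

\section{Proof of Lemma~\ref{lem:transport}}\label{app:transport}

\begin{proof}
\emph{Step 0: localization.} Choose a concentric ball $B''$ whose radius lies strictly between those of $B$ and $B'$. Multiply $f$ and $g$ by a smooth compactly supported function of $x$ that equals one on $B'$. Append to $g$ a smooth component that equals zero on $B$ and one outside $B''$. We keep the names $f$ and $g$.

These functions and their $x$-derivatives are now bounded on $[0,\infty)\times\R^n$. The residual still vanishes along $x_*$, and~\eqref{eq:det} still holds for solutions in $B'$. It suffices to solve~\eqref{eq:transport} on $\R^n$ with the new data, because the appended component disappears on restriction to $B$. In this proof all $C^j$ norms are taken over $\R^n$.

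The flow $\Phi(\tau,t,x)$ is global. Its $x$-derivatives of each positive order are uniformly bounded when $|\tau-t|$ is bounded. Given $q$ and a value $\varphi_1$ at time $t_1$, the solution of the transport equation at earlier times is
\begin{equation}\label{eq:char}
 \varphi(\tau,\Phi(\tau,t_1,x))=\varphi_1(x)-\int_\tau^{t_1}(q^\top g)(\tau',\Phi(\tau',t_1,x))\,d\tau'.
\end{equation}
We say that $q$ \emph{steers} $\varphi_1$ to $\varphi(\tau,\cdot)$. No constant below depends on $t$, $t_0$ or $t_1$.

\emph{Step 1: functions vanishing near the trajectory.} Fix $r\in(0,1]$. Choose $T_0\geq1$ such that $\kappa e^{-\alpha T_0}(\operatorname{diam}B')^2\leq r^2/2$. For $t_1\geq T_0$, put
\[
 \Gamma(x):=\int_{t_1-T_0}^{t_1}\|g(\tau,\Phi(\tau,t_1,x))\|^2d\tau.
\]
Let $\|x-x_*(t_1)\|\geq r$. If the solution through $(t_1,x)$ stays in $B'$ on this window, then~\eqref{eq:det} gives $\Gamma(x)\geq r^2/(2\kappa)$. Otherwise, since $f$ is bounded, the solution lies outside $B''$ on a subinterval whose length has a fixed positive lower bound. The appended component equals one there. In both cases $\Gamma(x)\geq c>0$.

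Suppose that $\varphi_1$ vanishes for $\|x-x_*(t_1)\|\leq r$. Define $q$ by
\[
 q(\tau,\Phi(\tau,t_1,x)):=\frac{\varphi_1(x)}{\Gamma(x)}\,g(\tau,\Phi(\tau,t_1,x)),
\]
with the quotient set to zero on that ball. By~\eqref{eq:char}, this control steers $\varphi_1$ to zero at time $t_1-T_0$. The $C^k$ norms of $q$ and $\varphi$ on the window are at most $c_r\|\varphi_1\|_{C^k}$.

\emph{Step 2: composition with a contracting map.} Fix $T\geq1$, and let $t_1=t_0+T$ with $t_0\geq0$. Let $M$ and $\Theta(\tau)$ be the derivatives at $x=x_*(t_0)$ of $\Phi(t_1,t_0,x)$ and of $g(\tau,\Phi(\tau,t_0,x))$. Solutions that start close to $x_*(t_0)$ remain in $B'$ on $[t_0,t_1]$. Applying~\eqref{eq:det} to them and passing to the limit gives
\[
 \|M\eta\|^2\leq\kappa\Bigl(e^{-\alpha T}\|\eta\|^2+\int_{t_0}^{t_1}\|\Theta(\tau)\eta\|^2d\tau\Bigr),\qquad\eta\in\R^n.
\]
Thus the linear map $(e^{-\alpha T/2}\eta,\Theta(\cdot)\eta)\mapsto M\eta$ has norm at most $\sqrt\kappa$ on a subspace of $\R^n\times L^2$. Extend it by zero on the orthogonal complement, as in \citet{Douglas66}. The Riesz representation theorem gives
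\[
 M=M_0+\int_{t_0}^{t_1}Y(\tau)\Theta(\tau)\,d\tau,\qquad\|M_0\|\leq\sqrt\kappa\,e^{-\alpha T/2},\qquad\int_{t_0}^{t_1}\|Y(\tau)\|^2d\tau\leq n\kappa.
\]
Define
\[
 \Psi(x):=\Phi(t_1,t_0,x)-\int_{t_0}^{t_1}Y(\tau)g(\tau,\Phi(\tau,t_0,x))\,d\tau.
\]
Then $\Psi(x_*(t_0))=x_*(t_1)$ and $D\Psi(x_*(t_0))=M_0$. The derivatives of $\Psi$ of orders $1,\ldots,k+1$ are bounded by a constant $c_T$.

For a smooth $\varphi_1$ with finite $C^{k+1}$ norm, put
\[
 \Lambda(x):=\int_0^1\nabla\varphi_1\bigl((1-\theta)\Psi(x)+\theta\Phi(t_1,t_0,x)\bigr)d\theta,\qquad
 q(\tau,\Phi(\tau,t_0,x)):=Y(\tau)^\top\Lambda(x).
\]
We have $\varphi_1(\Phi(t_1,t_0,x))-\varphi_1(\Psi(x))=\Lambda(x)^\top(\Phi(t_1,t_0,x)-\Psi(x))$. By~\eqref{eq:char}, the control $q$ therefore steers $\varphi_1$ to $\varphi_1\circ\Psi$ at time $t_0$. Moreover,
\begin{equation}\label{eq:near}
 \sup_{t_0\leq\tau\leq t_1}\|\varphi(\tau,\cdot)\|_{C^k}^2+\int_{t_0}^{t_1}\|q(\tau,\cdot)\|_{C^k}^2d\tau\leq c_T'\|\varphi_1\|_{C^{k+1}}^2.
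\end{equation}
The control loses one derivative. The end value $\varphi_1\circ\Psi$ loses none, which permits iteration.

\emph{Step 3: contraction in a scaled norm.} Let $\chi$ be a fixed smooth function that equals one on the unit ball and is supported in the ball of radius two. Suppose that $\varphi_1(x_*(t_1))=0$, and put
\[
 \varphi_0(x):=\chi\Bigl(\frac{x-x_*(t_0)}r\Bigr)\varphi_1(\Psi(x)),\qquad
 [\varphi]_r:=\max_{1\leq j\leq k+1}r^{j-1}\sup_{\R^n}\|D^j\varphi\|.
\]
Consider the rescaled functions
\[
 \tilde\varphi_1(\zeta):=r^{-1}\varphi_1(x_*(t_1)+r\zeta),\qquad\tilde\Psi(\zeta):=r^{-1}\bigl(\Psi(x_*(t_0)+r\zeta)-x_*(t_1)\bigr).
\]
The first vanishes at zero, and its derivatives of orders $1,\ldots,k+1$ are bounded by $[\varphi_1]_r$. On $\|\zeta\|\leq2$, the second and its derivatives up to order $k+1$ are bounded by $\vartheta:=2\|M_0\|+4c_Tr$. In the chain rule for $\tilde\varphi_1\circ\tilde\Psi$, every term contains at least one derivative of $\tilde\Psi$. Also $|\tilde\varphi_1\circ\tilde\Psi|\leq\vartheta[\varphi_1]_r$ on this ball. Hence, if $\vartheta\leq1$,
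\[
 [\varphi_0]_r\leq c_0\vartheta\,[\varphi_1]_r,
\]
where $c_0\geq1$ depends only on $n$, $k$ and $\chi$, and not on $T$ or $r$.

Fix $\lambda_1\in(\lambda,\alpha)$. First choose $T$ so that $4c_0\sqrt\kappa\,e^{-\alpha T/2}\leq e^{-\lambda_1T/2}$. Then choose $r\leq1$ so that $8c_0c_Tr\leq e^{-\lambda_1T/2}$, and take $T_0$ from Step~1. These choices give $\vartheta\leq1$ and
\begin{equation}\label{eq:contract}
 [\varphi_0]_r\leq e^{-\lambda_1T/2}[\varphi_1]_r.
\end{equation}
The function $\varphi_0$ vanishes at $x_*(t_0)$ and is supported within distance $2r$ of that point, so $\|\varphi_0\|_{C^{k+1}}\leq c[\varphi_0]_r$. The remainder $\varphi_1\circ\Psi-\varphi_0$ vanishes within distance $r$ of $x_*(t_0)$. Its $C^k$ norm is at most $c\|\varphi_1\|_{C^{k+1}}$.

\emph{Step 4: iteration.} Put $\tau_j:=t-jT$. Let $\varphi^0$ be $\xi^\top(x-x_*(t))$ multiplied by a fixed compactly supported cutoff that equals one on $B$. As long as $\tau_{j+1}\geq T_0$, apply Step~2 on $[\tau_{j+1},\tau_j]$ to $\varphi^j$. Split the end value as in Step~3 into a localized part $\varphi^{j+1}$ and a remainder. Steer the remainder to zero on $[\tau_{j+1}-T_0,\tau_{j+1}]$ by Step~1. At the last index $j$ we have $\tau_j<T+T_0$, and we transport $\varphi^j$ to time zero with $q=0$.

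Add all these solutions and controls, each extended by zero outside its time interval. The sum is continuous in time, because at each $\tau_{j+1}$ the end value of one piece is the sum of the starting values of its two successors. By linearity it solves~\eqref{eq:transport}.

By~\eqref{eq:contract}, $\|\varphi^j\|_{C^{k+1}}\leq ce^{-\lambda_1jT/2}$. The pieces created at stage $j$ occupy times in $[\tau_j-T-T_0,\tau_j]$. By~\eqref{eq:near} and Step~1, they contribute at most $ce^{(\lambda-\lambda_1)jT/2}$ to the square root of the left side of~\eqref{eq:cost}. The triangle inequality and summation over $j$ complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:test}}\label{app:test}

\begin{proof}
\emph{The Riccati solution.} While $P\succ0$, its inverse $S$ satisfies
\begin{equation}\label{eq:S}
 \dot S=-\lambda S-SA-A^\top S-SQS+C^\top R^{-1}C+\eps^2I_N.
\end{equation}
Since $Q\succeq I_N$, taking traces gives
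\[
 \begin{aligned}
 \tr\dot P&\leq(\lambda+2\|A\|)\tr P+\tr Q-\eps^2(\tr P)^2/N,\\
 \tr\dot S&\leq2\|A\|\tr S+\tr(C^\top R^{-1}C)+N\eps^2-(\tr S)^2/N.
 \end{aligned}
\]
Hence, for a fixed dictionary, $P$ and $S$ exist and are bounded on $[0,\infty)$.

\emph{Part (a).} Suppose that $\dot v=-A^\top v+C^\top w+\omega$ on $[0,t]$. By~\eqref{eq:ric} and completion of squares,
\[
 \begin{aligned}
 \frac d{d\tau}\|v\|_P^2
 &=\lambda\|v\|_P^2+\|v\|_Q^2-\|CPv\|_{R^{-1}}^2+2w^\top CPv-\eps^2\|Pv\|^2+2\omega^\top Pv\\
 &\leq\lambda\|v\|_P^2+\|v\|_Q^2+\|w\|_R^2+\eps^{-2}\|\omega\|^2.
 \end{aligned}
\]
Therefore
\begin{equation}\label{eq:dual}
 \|v(t)\|_{P(t)}^2\leq e^{\lambda t}\|v(0)\|_Q^2+\int_0^te^{\lambda(t-\tau)}\bigl(\|v\|_Q^2+\|w\|_R^2+\eps^{-2}\|\omega\|^2\bigr)d\tau.
\end{equation}

Take $\varphi$ and $q$ from Lemma~\ref{lem:transport} with $k=s+4$. By~\eqref{eq:transport} and~\eqref{eq:cost}, $\varphi$ is absolutely continuous with values in $H^{s+3}(B)$, and
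\[
 \|\partial_\tau\varphi\|_{H^{s+3}}\leq c\bigl(\|\varphi\|_{C^k}+\|q\|_{C^k}\bigr).
\]
Let $J$ be the $H^{s+2}$-orthogonal projection onto $\mathcal V$. Define $v(\tau)$ by requiring $J\varphi-v^\top\psi$ to be constant in $x$, and let $w(\tau)$ list the coefficients of $Jq$. Constants are orthogonal to the $\psi_j$, and $\varphi(t,\cdot)$ is affine. Thus
\[
 \|v\|_Q\leq\|\varphi\|_{H^{s+2}},\qquad\|w\|_R\leq\|q\|_{H^{s+2}},\qquad v(t)=E^\top\xi.
\]
Set $\omega:=\dot v+A^\top v-C^\top w$, and let $\Pi_0$ be the $H^s$-orthogonal projection onto $\operatorname{span}(\psi_1,\ldots,\psi_N)$. By~\eqref{eq:pair} and then~\eqref{eq:transport},
\begin{equation}\label{eq:defect}
 \begin{aligned}
 \omega^\top\psi&=\Pi_0\bigl(J\partial_\tau\varphi+f^\top\nabla J\varphi-(Jq)^\top g\bigr)\\
 &=\Pi_0\bigl((J-I)\partial_\tau\varphi+f^\top\nabla(J-I)\varphi-((J-I)q)^\top g\bigr).
 \end{aligned}
\end{equation}
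Using~\eqref{eq:acc} with index $s+2$, we obtain
\begin{equation}\label{eq:omega}
 \|\omega\|=\|\omega^\top\psi\|_{H^s}\leq c\eps\bigl(\|\varphi\|_{C^k}+\|q\|_{C^k}\bigr),
\end{equation}
where $c$ depends neither on $\eps$ nor on the dictionary. The factor $\eps$ cancels the weight $\eps^{-2}$ in~\eqref{eq:dual}. Hence $\xi^\top EP(t)E^\top\xi\leq cK_0=:\bar\beta$ for all $t\geq0$ and all unit vectors $\xi$.

\emph{Part (b).} Let $x$ be a solution in $B$. Put $e:=\psi(x)-\psi(x_*)$ and $V:=e^\top Se$, and let $\Delta a,\Delta b$ be the differences of the remainders between $x$ and $x_*$. Then $\dot e=Ae+\Delta a$ and $Ce=G(t,x)-\Delta b$. By~\eqref{eq:S} and Lemma~\ref{lem:rem},
\[
 \begin{aligned}
 \dot V&=-\lambda V-\|Se\|_Q^2+2e^\top S\Delta a+\|Ce\|_{R^{-1}}^2+\eps^2\|e\|^2\\
 &\leq-\lambda V+2L\eps^2\|x-x_*\|^2+2\|G(t,x)\|_{R^{-1}}^2.
 \end{aligned}
\]
Now $\|x-x_*\|^2=\|Ee\|^2\leq\beta V$ and $\|G(t,x)\|_{R^{-1}}\leq c\|g(t,x)\|$. Thus $\dot V\leq-\gamma V+c\|g(t,x)\|^2$. Since $S$ is bounded and $\psi$ is Lipschitz, we also have $V\leq c\|x-x_*\|^2$. Integration gives~\eqref{eq:det} with rate $\gamma$. The assertion about UO follows from Lemma~\ref{lem:uo}.

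\emph{Consequences.} If $\lambda<\alpha_*$, part (a) applies on every admissible ball. If $\beta$ is uniformly bounded on a ball, then $\gamma\to\lambda$ as $\eps\to0$, and part (b) gives detectability on that ball at every rate below $\lambda$. A uniform bound on every ball therefore implies $\alpha_*\geq\lambda$. Finally, (i) implies (ii) because $\alpha_*=\infty$. Statement (ii) implies (iii) on taking $\lambda>2\ell_B$ and $\eps$ small, and (iii) implies (i) by part (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:observer}}\label{app:observer}

\begin{proof}
The right side of~\eqref{eq:obs} is measurable in $t$ and globally Lipschitz in $z$, so solutions exist on $[0,\infty)$. We treat both parts together. Let $A,C,a,b,P$ be computed from $\tilde f,\tilde g$, where $\nu\leq\eps$. Since $\nu\leq1$, Lemma~\ref{lem:rem} holds with a constant $L'$ common to all such data. For exact data we take $L'=L$.

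Put
\[
 d_1:=D\psi(x_*)\bigl(\tilde f-f\bigr)(t,x_*),\qquad d_2:=\tilde g(t,x_*)\otimes\col(1,\psi(x_*)).
\]
The proof of Lemma~\ref{lem:rem} bounds $D\psi$ and $\psi$ on $B$ independently of the dictionary. Hence $\|d_1\|_{Q^{-1}}+\|d_2\|_{R^{-1}}\leq c\nu$.

Let $e:=z-\psi(x_*)$, and let $\Delta a,\Delta b,\Delta\psi$ denote differences between the values at $\hat x$ and at $x_*$. Then
\[
 \dot e=Ae+\Delta a+d_1-PC^\top R^{-1}(Ce+\Delta b+d_2)-\eps^2P(e-\Delta\psi).
\]
For $V:=e^\top Se$, equation~\eqref{eq:S} and completion of squares give
\[
 \begin{aligned}
 \dot V&=-\lambda V-\|Se\|_Q^2+2e^\top S(\Delta a+d_1)-\|Ce\|_{R^{-1}}^2-2(Ce)^\top R^{-1}(\Delta b+d_2)\\
 &\qquad-\eps^2\|e\|^2+2\eps^2e^\top\Delta\psi\\
 &\leq-\lambda V+\|\Delta a+d_1\|_{Q^{-1}}^2+\|\Delta b+d_2\|_{R^{-1}}^2+\eps^2\|\Delta\psi\|^2.
 \end{aligned}
\]
The projection $\pi_B$ is nonexpansive and fixes $x_*$, so
\begin{equation}\label{eq:readout}
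 \|\hat x-x_*\|^2\leq\|Ee\|^2\leq\|EPE^\top\|\,V.
\end{equation}
For exact data, Lemma~\ref{lem:rem} yields $\dot V\leq-(\lambda-L\eps^2\|EPE^\top\|)V\leq-\gamma V$. Since $S(0)=Q^{-1}$ and $P$ is bounded, part (a) follows.

For part (b), choose $\alpha\in(\lambda,\alpha_*)$, and repeat the proof of Theorem~\ref{thm:test}(a) with the functions $\varphi,q$ of the unperturbed system. The only change is the additional term
\[
 \Pi_0\bigl((\tilde f-f)^\top\nabla J\varphi-(Jq)^\top(\tilde g-g)\bigr)
\]
in~\eqref{eq:defect}. Its $H^s$ norm is at most $c\nu(\|\varphi\|_{H^{s+2}}+\|q\|_{H^{s+2}})$. Since $\nu\leq\eps$, estimate~\eqref{eq:omega} persists. Thus $\|EPE^\top\|\leq\bar\beta'$, with $\bar\beta'$ independent of $\eps$, the dictionary and the perturbation. Consequently,
\[
 \dot V\leq-(\lambda-2L'\eps^2\bar\beta')V+c\nu^2.
\]
Choose $\eps_0\leq1$ such that $2\max\{L,L'\}\eps_0^2\bar\beta'\leq\lambda-\gamma_0$. Then $\gamma\geq\gamma_0$ for exact data, and integration together with~\eqref{eq:readout} gives the stated bound.
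\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

We use the following case of \citet[Th\'eor\`eme~1]{Skoda72}. Let $U=(U_1,\ldots,U_{n_1})$ be entire on $\C^n$ with $n_1\geq n+1$, and let $\phi$ be plurisubharmonic. If $\Xi$ is entire and
\[
 \mathcal I:=\int_{\C^n}|\Xi|^2\|U\|^{-4n-2}e^{-\phi}<\infty,
\]
then $\Xi=\sum_jh_jU_j$ for entire functions $h_j$ with $\int_{\C^n}\|h\|^2\|U\|^{-4n}e^{-\phi}\leq2\mathcal I$.

\begin{proof}
All constants are independent of $t$.

\emph{(i) implies (ii).} For $x\in\C^n$, the vector $e(\tau):=\psi^D(\Phi(\tau,t,x))-\psi^D(x_*(\tau))$ solves $\dot e=A_De$. The entries of $C_De$ are the products $x^\sigma g_l$ evaluated at $\Phi(\tau,t,x)$. The Gramian inequality extends to complex vectors, and $Ee(t)=x-x_*(t)$. On the window, each monomial $x^\sigma$ with $|\sigma|\leq D-d$ has squared modulus at most $c(1+\|x\|^2)^{D-d}$ at that point. This gives~\eqref{eq:complex} with $k=D-d$.

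\emph{(ii) implies (i).} Fix $t$. Since $x_*$ is bounded, a translation changes weights and polynomial coefficients only by bounded factors. We may therefore assume that $x_*(t)=0$.

The coefficients of the polynomial $x\mapsto g(\cdot,\Phi(\cdot,t,x))$ lie in a subspace of $L^2([t,t+\delta];\R^m)$ of dimension $n_1:=\binom{n+d}d\geq n+1$. Choose an orthonormal basis $w_1,\ldots,w_{n_1}$ of such a subspace, and put
\[
 U_j(x):=\int_t^{t+\delta}w_j(\tau)^\top g(\tau,\Phi(\tau,t,x))\,d\tau.
\]
These are real polynomials of degree at most $d$ with bounded coefficients, and $U(0)=0$. By Parseval's identity and~\eqref{eq:complex},
\[
 c\|x\|^2(1+\|x\|^2)^{-k}\leq\|U(x)\|^2\leq c'(1+\|x\|^2)^d,\qquad x\in\C^n.
\]
In particular, the Jacobian of $U$ at zero has a bounded real left inverse $M$. Then $x-MU(x)=Z(x)x$, where $Z$ is a real polynomial matrix of degree at most $d-1$, with bounded coefficients and $Z(0)=0$. Hence
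\begin{equation}\label{eq:neumann}
 x=(I+Z+\cdots+Z^{2n-1})MU+Z^{2n}x.
\end{equation}

Each component $\Xi$ of $Z^{2n}x$ satisfies $|\Xi|^2\leq c\|x\|^{4n+2}(1+\|x\|^2)^{2nd}$. Take
\[
 \phi:=j_0\log(1+\|x\|^2),\qquad j_0:=2nd+(2n+1)k+n+1.
\]
The integrand of $\mathcal I$ is at most $c(1+\|x\|^2)^{-n-1}$, so $\mathcal I\leq c$. Skoda's theorem gives $\Xi=\sum_jh_jU_j$ with
\[
 \int_{\C^n}\|h\|^2(1+\|x\|^2)^{-2nd-j_0}\leq c.
\]
Monomials are orthogonal for a radial weight. The $h_j$ are therefore polynomials with bounded coefficients, of degree at most $2nd+j_0-n-1=D-d$. We may replace their coefficients by the real parts. Combining this with~\eqref{eq:neumann} and undoing the translation, we obtain
\begin{equation}\label{eq:ideal}
 x_i-x_{*,i}(t)=\int_t^{t+\delta}\sum_jh_{ij}(x)\,w_j(\tau)^\top g(\tau,\Phi(\tau,t,x))\,d\tau,\qquad i=1,\ldots,n,
\end{equation}
for real polynomials $h_{ij}$ of degree at most $D-d$ with bounded coefficients.

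Let $e$ be any solution of $\dot e=A_De$. Define a linear functional $\mathcal L_\tau$ on polynomials of degree at most $D$ by $\mathcal L_\tau(1)=0$ and $\mathcal L_\tau(\psi^D)=e(\tau)$. The vector $\psi^D\circ\Phi(\tau,t,\cdot)$ differs from $\Phi_D(\tau,t)\psi^D$ by a constant. Hence $\mathcal L_\tau(\varphi)=\mathcal L_t(\varphi\circ\Phi(\tau,t,\cdot))$. Applying $\mathcal L_t$ to~\eqref{eq:ideal} gives
\[
 e_i(t)=\int_t^{t+\delta}\sum_j\mathcal L_\tau\Bigl(\bigl(h_{ij}\circ\Phi(t,\tau,\cdot)\bigr)\,w_j(\tau)^\top g(\tau,\cdot)\Bigr)d\tau.
\]
The polynomials $h_{ij}\circ\Phi(t,\tau,\cdot)$ have degree at most $D-d$ and bounded coefficients. The entries of $C_D(\tau)e(\tau)$ are the numbers $\mathcal L_\tau(x^\sigma g_l(\tau,\cdot))$. The Cauchy--Schwarz inequality now yields
\[
 \|Ee(t)\|^2\leq c\int_t^{t+\delta}\|C_D(\tau)e(\tau)\|^2d\tau,
\]
which is (i).
\end{proof}

\end{document}
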